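# The worst-case redundancy of N-bit-delay source codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sugiura, Kamamoto and Moriya proved that $N$-bit-delay AIFV codes represent all binary codes with decoding delay $N$, and asked for their worst-case redundancy. We prove that it is exactly $2^{1-N}$ bits per symbol for all sufficiently large $N$. The upper bound holds for every memoryless source, uniformly in the alphabet size, and uses finitely many code trees. The lower bound holds for every $N$, even with infinitely many trees.

## 1. Introduction

A *source* is an i.i.d. sequence $X_1,X_2,\dots$ on $\Sigma=\{1,\dots,M\}$, $M\ge2$, with probabilities $p_1\ge\dots\ge p_M>0$ and entropy $H(p)$. We write $\log$ for $\log_2$, and put
$$K=2^{N-1},\qquad \varepsilon=1-p_1,\qquad P(G)=\sum_{b\in G}p_b .$$

An *$N$-bit-delay AIFV code* [1] is a finite set of code trees. Each tree has a *mode*, a nonempty set of binary words of length at most $N$. It assigns to each symbol a codeword and a next tree. The *expanded codewords* of a symbol consist of its codeword followed by a word of the next tree's mode. Every tree must satisfy two rules:

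- Expanded codewords of different symbols are incomparable in the prefix order.
- Every expanded codeword has a prefix in the tree's own mode.

Let $c(s)$ be the concatenated output on a source string $s$. The rate of the code is $\limsup_n \mathbb E|c(X_1\cdots X_n)|/n$; the termination word of at most $N$ bits does not affect it. Let $R_N(p)$ be the infimum of the rate minus $H(p)$. The *worst-case redundancy* is $R_N=\sup_pR_N(p)$, taken over all finite alphabets.

### Previous results

The main theorem of [1] says that these tree sets represent every uniquely encodable and decodable variable-to-variable code with delay $N$. Its proof uses one tree per source string. It does not say how well the codes compress, and [1] poses the worst-case redundancy as an open question.

The known bounds come from the subclass of AIFV-$m$ codes, which have delay $m$.

- Hu, Yamamoto and Honda [2] proved that their worst-case redundancy is $1/m$ for $m\le4$, and conjectured this for all $m$.
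- Fujita, Iwata and Yamamoto [3] proved the case $m=5$.
- Nakamura, Ueda, Iwata and Yamamoto [4] reported a source with redundancy above $1/m$ at $m=12$. They also proposed a better delay-$m$ code for the limit $p_1\to1$.

Hashimoto and Iwata proved that Huffman codes are optimal at delay 1 and AIFV codes at delay 2 [5], and bounded the number of tables needed at any delay [6]. Construction algorithms appear in [7]. Shayevitz, Meron, Feder and Zamir [8] proved exponential bounds for a different problem, in which the source is fixed and delay is counted in source symbols.

To my knowledge, the best previous bound on $R_N$ for $N\ge5$ was $1/5$.

### New result

**Theorem.**

**(a)** For every $N\ge1$, every code of delay $N$, even with infinitely many trees, satisfies $|c(s)|\ge\lfloor |s|/K\rfloor-N$ for all $s$. Hence $R_N\ge2^{1-N}$.

**(b)** There is an absolute constant $N_0$ such that
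$$R_N=2^{1-N}\qquad\text{for all }N\ge N_0 .$$
For such $N$, every source with $p_1<1-2^{-N}$ has $R_N(p)\le0.97\cdot2^{1-N}$.

**(c)** For each fixed source, $R_N(p)\le N^{O(1)}2^{-8N/7}$ for all large $N$.

**(d)** For every $N\ge1$, $R_N\le13\cdot2^{-N/2}$.

The main result is (b). The constant $N_0$ is effective but large, and I have not computed it. The exact value of $R_N$ for $3\le N<N_0$ remains open.

The constructions are forms of arithmetic coding. An interval that straddles a coarse dyadic point must be subdivided on a coarse grid, and a very rare symbol can take a whole grid cell from a likely one. Each effect can cost order $1/K$ per symbol, so we must control the constants. We treat three ranges of $\varepsilon$ separately.

Unless stated otherwise, $O(\cdot)$ and $o(1)$ refer to $N\to\infty$ and are uniform in the source. The notation $\tilde O(\cdot)$ also hides a fixed power of $N$.

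## 2. Codes as nested sets

Identify a binary word $u$ with its half-open dyadic interval $[u]\subseteq[0,1)$. Let $S\subseteq[0,1)$ be a nonempty finite union of half-open intervals, of total length $|S|$.

- Its *envelope* $w(S)$ is the smallest dyadic interval containing it.
- Its *spread* is $\sigma(S)=|w(S)|/|S|$.
- Its *cells* are the $2K$ equal parts of $w(S)$.
- It is *admissible* if it is a union of cells. It then has $m=2K/\sigma(S)$ of them.

Any nonempty union of cells of a dyadic interval is admissible, because a smaller envelope has finer cells.

Given a code, let $S(s)=\bigcup_q[c(s)q]$, where $q$ runs over the mode reached after $s$. The two rules give:
$$\text{the sets }S(sa),\ a\in\Sigma,\text{ are nonempty disjoint subsets of }S(s).\tag{1}$$

**Proof of (a).** Each $|S(s)|$ has the form $j2^{-k}$ with $1\le j\le2K$. Exactly $K$ such numbers lie in each interval $(2^{-i-1},2^{-i}]$. By (1), $|S(sa)|<|S(s)|$. Therefore
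$$2^{-|c(s)|-N}\le|S(s)|\le2^{-\lfloor|s|/K\rfloor}.$$
This proves the length bound. It gives $R_N(p)\ge1/K-H(p)$, and we let $H(p)\to0$. ∎

Conversely, admissible sets satisfying (1), starting from $[0,1)$, define a code of delay $N$. Take $c(s)$ to be the word of $w(S(s))$. Take the mode to consist of the maximal dyadic intervals of $S(s)$, written relative to that envelope.

### Phases

We build such sets in phases. A *state* $(s,G,J)$ consists of an admissible set $J$ and the event that the source begins with $s$ and continues with a symbol in $G$. Its *position* is $|s|+1$. We identify $(s,\{a\},J)$ with $(sa,\Sigma,J)$. Initially $s$ is empty, $G=\Sigma$ and $J=[0,1)$.

A *phase* partitions the event into finitely many events of the same form, with conditional probabilities $\pi_i$. It gives them disjoint admissible sets $J_i\subseteq J$. With $q_i=|J_i|/|J|$, its *loss* is $\sum_i\pi_i\ln(\pi_i/q_i)$. Strings passed in the middle of a phase must also receive admissible sets consistent with (1), and we specify these each time.

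Our phases depend only on $G$ and on $J$ rescaled to its envelope. Each symbol is completed within a bounded number of phases. The resulting code therefore has finitely many trees. Moreover,
$$R_N(p)\ln2\le\limsup_n\frac1n\,\mathbb E\big[\text{total loss of phases starting at positions}\le n\big].\tag{2}$$

To see this, stop at the first state $(s,G,J)$ with $|s|\ge n$. Then $|c(X_1\cdots X_n)|\le-\log|J|$. The quantity $-\ln|J|$ is the negative logarithm of the probability of the state's event, plus the sum of $\ln(\pi_i/q_i)$ over the outcomes so far. The event involves at most $n+C$ symbols, where $C$ depends only on the code. Taking expectations gives (2).

We use the function
$$\psi(z)=z\ln z-z+1,\qquad 0\le\psi(z)\le(z-1)^2 .$$
For probability vectors, $\sum\pi_i\ln(\pi_i/q_i)=\sum q_i\psi(\pi_i/q_i)$.

## 3. Two short constructions

### Sources with $\varepsilon\le2^{-N}$

Here classical Golomb run-length coding [9] suffices. Start a phase from a dyadic interval. For $0\le j\le K$, give $1^j$ the leftmost $2K-j$ cells. For $j<K$, divide the $(j+1)$-st cell from the right among the phrases $1^jb$, $b\ge2$, using a Shannon code for $(p_b/\varepsilon)_{b\ge2}$. The phase ends at one of these phrases or at $1^K$, always on a dyadic interval.

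Let $H'$ be the entropy of $(p_b/\varepsilon)$. The phrase $1^K$ costs one bit, so the rate is at most $1/K+\varepsilon(N+H'+1)$. Also
$$H(p)=\varepsilon\log\frac1\varepsilon+(1-\varepsilon)\log\frac1{1-\varepsilon}+\varepsilon H'\ge\varepsilon(N+1+H').$$
Hence
$$R_N(p)\le1/K.\tag{3}$$

### Proof of (d)

For $N\le7$, use a Huffman code. For $N\ge8$ we randomize an arithmetic encoder, a device also used in [8]. Put $L=\lfloor2^{N/2}\rfloor$ and $\eta=L/K$.

Start a phase from a dyadic interval, rescaled to $[0,1)$. For the empty string take $I=[U,U+\frac12)$, with $U$ uniform on $[0,\frac12)$. Obtain the intervals $I(sa)$ by dividing the central fraction $1-2\eta$ of $I(s)$ in the proportions $p_a$.

If $\sigma(I(s))<2L$, its cells are shorter than $\eta|I(s)|$. The complete cells inside $I(s)$ then cover every $I(sa)$, and can serve as the set of $s$. End the phase at the first nonempty $s$ with $\sigma(I(s))\ge2L$ or $|s|=L$. Give this $s$ a dyadic subinterval of $I(s)$ of at least a quarter of its length.

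Let $\kappa$ be the least power of two with $\kappa\ge2L|I(s)|$. Spread at least $2L$ requires that $\kappa\le1$ and that a multiple of $\kappa/2$ be interior to $I(s)$. This has probability at most $1/L$. So for some fixed $U$, the expected phase length is at least $\sum_{j<L}(1-j/L)=(L+1)/2$.

A phase loses at most three bits, plus $-\log(1-2\eta)$ per symbol. Since $2\eta\le4\cdot2^{-N/2}\le\frac14$,
$$R_N(p)\le\frac6{L+1}-\log(1-2\eta)\le(6+7)\,2^{-N/2}.\qquad∎$$

From now on $N$ is sufficiently large.

## 4. Sources with $2^{-N}<\varepsilon\le N^{-5}$

**Proposition 1.** In this range, $R_N(p)\ln2\le(0.641+o(1))/K$.

An *arc* is an interval, or the image of an interval under exchange of the two halves of its envelope. The exchange preserves lengths and dyadic subintervals, so a construction for intervals transfers to arcs. Such symmetries of modes are studied in [6].

An interval is *one-sided* if it shares an endpoint with a dyadic interval containing it. It then contains a whole half of its own envelope. In this section every state has $G=\Sigma$ and an admissible arc $J$.

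### 4.1 The phase

We may assume that $J$ is an interval. Measure lengths in its cells. The midpoint of $w(J)$ divides $J$ into sides of lengths $x\ge y$, with $m=x+y$.

Let $D$ be the least power of two with $D\ge N^2/\varepsilon$. Reserve the interval $B$ of length $\min(x,D)$ next to the midpoint on the longer side. Partition $J\setminus B$ into at most $4N$ dyadic intervals made of cells, called *bins*.

Put $v_0=m$. For $j=0,1,\dots$, let $\rho_j=\varepsilon v_j$, and let $r_j$ be the positive integer nearest to $\rho_j$, rounding ties down. Place a *block* of $r_j$ cells in the first free cells of a bin that has size at least $2r_j$ and has enough room. Put $v_{j+1}=v_j-r_j$. Stop at the first index $L\ge0$ for which no such bin exists.

Every bin now has fewer than $2r_L$ free cells, so $v_L-|B|\le8N(\varepsilon v_L+1)$. Since $8N\varepsilon\le\frac12$ and $\varepsilon|B|\le2N^2$,
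$$0\le v_L-|B|=O(N^3).\tag{4}$$

Divide block $j$ into intervals of lengths $r_jp_b/\varepsilon$ for the phrases $1^jb$, $b\ge2$. Order them by increasing length from left to right. Then rotate each bin cyclically by a whole number of cells, to be chosen below. A block occupies at most half its bin, so each phrase receives an arc.

The phrase $1^L$ receives $B$. An intermediate string $1^j$ receives $J$ minus the first $j$ rotated blocks, which is a union of cells.

Finally, *trim* the arc $I$ of each phrase $1^jb$ to make it admissible. Put $\mu=2K/\sigma(I)$.

- If $\mu\ge4$, delete the at most two incomplete cells of $I$. This decreases $\ln|I|$ by at most $4/\mu$.
- If $\mu<4$, keep the longer side of $I$, and delete its incomplete cell, if any, with respect to its own envelope. This decreases $\ln|I|$ by at most $1$.

The result is either one-sided, or has the same envelope as $I$ and between $\mu-2$ and $\mu$ cells, with $\mu\ge4$.

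### 4.2 Large spreads are rare

**Lemma 2.** Fix a block. Rotate its bin uniformly at random, and independently choose $b\ge2$ with probability $p_b/\varepsilon$. The arc of $b$ satisfies $\Pr(\mu\le z)\le z/K$ for all $z>0$.

*Proof.* Use coordinates $[0,r)$ on the block. Let $I_b$ be the interval of $b$, let $\ell_b$ be its length, and put $\theta=2K/z$. Let $\kappa_b$ be the least power of two with $\kappa_b\ge\theta\ell_b$, and put $\delta_b=\min(1,\kappa_b/2)$. Call the multiples of $\delta_b$ interior to $I_b$ its *candidates*.

Suppose the rotated arc has spread at least $\theta$. Then $\kappa_b$ is at most the bin size, and some interior point of $I_b$ lands on a multiple of $\kappa_b/2$. That multiple is either the midpoint of the envelope or the point where the bin wraps around. Rotations are integral, so the interior point is a candidate.

When $\kappa_b$ is at most the bin size, each candidate lands on such a multiple with probability $2\delta_b/\kappa_b$. Hence
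$$\Pr(\sigma\ge\theta)\le\sum_b\frac{\ell_b}r\sum_{\text{candidates of }b}\frac{2\delta_b}{\kappa_b}\le\frac2{\theta r}\sum_b\sum_{\text{candidates of }b}\delta_b .$$

The powers of two $\delta_b$ are nondecreasing from left to right. So if $c$ is a candidate of $b$, all later candidates, and $r$ itself, are multiples of $\delta_b$. The intervals $[c,c+\delta_b)$ are therefore disjoint subsets of $[0,r)$. The last double sum is at most $r$, and the probability is at most $2/\theta=z/K$. ∎

### 4.3 The loss before trimming

Put $\beta=\psi(\frac12)=(1-\ln2)/2$. Define the nonincreasing function
$$f(\rho)=\begin{cases}\psi(\rho),&0<\rho\le\frac12,\\ \beta,&\frac12<\rho\le\frac32,\\ 1/(6k^2),&k-\frac12<\rho\le k+\frac12,\quad k=2,3,\dots\end{cases}$$
We have $\psi(\frac32)<\beta$, and $\psi''\le\frac43$ on $[\frac34,\frac54]$. Therefore
$$\psi(\rho_j/r_j)\le f(\rho_j),\qquad\text{and}\qquad r_j\psi(\rho_j/r_j)\le\beta\ \text{ if }\rho_j\ge\tfrac12.\tag{5}$$
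Direct integration gives
$$\alpha:=\int_0^\infty f=\frac5{16}-\frac{\ln2}8+\beta+\frac16\Big(\frac{\pi^2}6-1\Big),\qquad \alpha+\beta=0.6401\ldots$$
The function $V(z)=\int_{z/2}^zf(\varepsilon v)\,dv/v$ is nonincreasing, and $\int_0^\infty V=\alpha/\varepsilon$.

**Lemma 3.** The loss $\lambda$ of a phase before trimming satisfies
$$\lambda\le V(m)+O\big(1/(N^2\varepsilon m)\big).\tag{6}$$
If $J$ is one-sided, then also
$$\lambda\le\frac\beta K\,\mathbb E[\text{symbols read in the phase}]+O\big(1/(N^2\varepsilon K)\big).\tag{7}$$

*Proof.* At step $j$ the code uses the proportions $(r_j/v_j,v_{j+1}/v_j)$ in place of $(\varepsilon,p_1)$. The chain rule and $|r_j-\rho_j|\le1$ give
$$\lambda\le\sum_{j<L}p_1^j\left(\frac{r_j\psi(\rho_j/r_j)}{v_j}+\frac1{v_jv_{j+1}}\right)+p_1^L\ln\frac{v_L}{|B|}.\tag{8}$$
Note that $N^3\le1/(N^2\varepsilon)$.

*Case $x\le D$.* Here $v_j\ge|B|=x\ge m/2$. The terms $1/(v_jv_{j+1})$ sum to at most $1/x$, and the last term of (8) is $O(N^3/m)$ by (4). By (5),
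$$\frac{r_j\psi(\rho_j/r_j)}{v_j}\le\int_{v_{j+1}}^{v_j}f(\varepsilon v)\frac{dv}v .$$
Summing proves (6). If $J$ is one-sided, then $x=K$ and $\rho_j\ge\varepsilon K>\frac12$. The left side above is then at most $\beta/K$. Since $\sum_{j<L}p_1^j$ is the expected number of symbols read, (7) follows.

*Case $x>D$.* Here $\rho_j\ge N^2$, so $v_{j+1}\le(1-\varepsilon/2)v_j$ and
$$\sum_{j\le L}\frac1{v_j}\le\frac2{\varepsilon D}\le\frac2{N^2}.$$
It follows that
$$\frac{p_1^jm}{v_j}=\prod_{i<j}\Big(1+\frac{r_i-\rho_i}{v_{i+1}}\Big)\le2 .$$
Also $r_j\psi(\rho_j/r_j)=O(1/(\varepsilon v_j))$. Substituting these bounds and (4) into (8) gives
$$\lambda=O\big(1/(N^2\varepsilon m)\big)+O(N^3/m).$$
This proves both claims. ∎

### 4.4 Proof of Proposition 1

Charge each phrase $1^jb$ its trimming loss. If the next state is not one-sided, also charge it the loss $\lambda$ of the next phase. Since $f\le1$, we have $V(m)\le V(\mu)+\ln(\mu/m)$ for $m\le\mu$. By (6), the charge is at most
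$$\Gamma(\mu)=V(\mu)+\frac A{N^2\varepsilon}\min(1,1/\mu)$$
for an absolute constant $A$. This function is nonincreasing, so Lemma 2 gives
$$\mathbb E\,\Gamma(\mu)\le\frac1K\int_0^K\Gamma\le\frac{\alpha+O(1/N)}{\varepsilon K}.$$
For each rescaled state, fix rotations for which the probability-weighted sum of $\Gamma(\mu)$ over its phrases is at most its average. Symbols other than $1$ occur at rate $\varepsilon$. The charges therefore total at most $(\alpha+o(1))/K$ per symbol.

The initial interval and every $B$ are one-sided. So all losses not yet charged are covered by (7). It remains to show that there are $O(\varepsilon)$ phases per symbol.

If two consecutive phases end in their reserved intervals, the second reserved interval has length $\min(K,D)$ and is dyadic. A phase from a dyadic interval has $m=2K$, $v_L\le3K/2$ and $r_j\le3\varepsilon K$. Hence $L\ge1/(6\varepsilon)$, and the phase reads a symbol other than $1$ with probability at least $1-e^{-1/6}$.

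The expected number of phases between such symbols is thus $O(1)$. So (7) contributes at most $(\beta+o(1))/K$ per symbol. Now apply (2). ∎

## 5. Sources with $\varepsilon>N^{-5}$

**Proposition 4.** In this range, $R_N(p)\ln2\le(2/3+o(1))/K$.

Put $t=2^{\lfloor N/7\rfloor}$ and $\zeta=t^3/(2K)$. Call an admissible interval $J$ *good* if both of the following hold:

1. $\sigma(J)\le N^{14}$.
2. Whenever the midpoint of a dyadic interval $w$ is interior to $J$, it is at distance at least $\zeta|w|$ from both ends of $J$.

Dyadic intervals are good. In every state, $J$ will be good and $G$ will be a *group*, meaning a range of at least two consecutive symbols. The first symbol $g$ of $G$ is its *leader*. Call $G$

- *diffuse* if $p_g\le K^{-4}P(G)$;
- *lopsided* if $P(G\setminus\{g\})\le K^{-1/2}P(G)$.

Let $J$ have $x$ cells to the left of the midpoint of its envelope and $y$ to the right. Goodness gives $x,y\ge t^3$ and $m=x+y\ge2K/N^{14}$. The *weight* of an event in a phase is $m$ times its conditional probability.

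### 5.1 Diffuse phases

If $G$ is diffuse, put $\eta_G=p_g/P(G)$. Cut $G$ where its cumulative weight first reaches $1,2,\dots,m-1$. This gives $m$ ranges with weights within $m\eta_G$ of $1$. Give each range one cell. The loss is at most $(2K\eta_G)^2$, and none of the new groups is lopsided.

### 5.2 Ordinary phases

Suppose $G$ is not diffuse. We follow the strings $g,g1,g11,\dots$ and distribute the events that branch off them between the two sides of $J$.

**Levels.** Put $Y_0=m$, and $Y_j=mp_gp_1^{j-1}/P(G)$ for $j\ge1$. Let $L\ge1$ be least with $Y_L<t/\varepsilon$. Then $L=O(N^6)$.

Level $0$ examines the current symbol, in the group $G$. Level $j$, for $1\le j<L$, examines the symbol after $g1^{j-1}$, in the group $\Sigma$.

The *atoms* of a level are the symbols of its group other than the leader, with one exception. If $p_2>2\varepsilon/3$ and the group is $\Sigma$, the set $T=\{3,\dots,M\}$, if nonempty, is a single atom. In that case $P(T)<p_1$. So every atom of level $j$ has weight at most $Y_{j+1}$.

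**Sides.** Process the levels in order. Within a level, process the atoms from last to first. Assign them to the left side as long as the total weight there stays at most $x$. When an atom does not fit, assign it and the rest of that level's atoms to the right side.

After level $j$, the unused capacity on the left is at most $Y_{j+1}$. Indeed, either some atom did not fit, or a capacity of at most $Y_j$ decreased by $Y_j-Y_{j+1}$. Assign the leader of the last level, which has weight $Y_L$, to the right side.

**Pieces.** The atoms of each level now form at most two ranges. If a range at level $0$ has weight above $m/2$, cut it before and after the atom at which its cumulative weight passes $m/2$. The resulting ranges have weight at most $m/2$. The leader of the last level forms a further range of its own. So each level has at most five ranges.

While a level has at least two ranges and one has weight below $t$, merge that range into an adjacent one, whose side it takes. The final ranges, called *pieces*, are the outcomes of the phase. They have these properties:

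- There are $O(N^6)$ pieces.
- The total weights $x',y'$ on the two sides satisfy $|x-x'|=|y-y'|=\tilde O(t)$.
- Each level-$0$ piece has weight at most $m/2+4t\le2m/3$.
- Every piece has weight at least $t$, except possibly one *tiny* piece, $G\setminus\{g\}$ at level $0$. A tiny piece occurs only if $G$ is lopsided.

The last property holds because the atoms of a level $j\ge1$ have total weight $\varepsilon Y_j\ge t$, and $t/m\le K^{-1/2}$.

**Order.** Call $b\ge2$ a *gap* if $b<M$ and $p_{b+1}\le2K^{-1/2}p_b$. The leader of a lopsided group is either $1$ or a gap. Let $b_*$ be the least gap, if one exists. A piece is *special* if it is a lopsided group with leader $b_*$.

A piece of weight $a$ has *key* $a/N^7$ if it is special, and key $a$ otherwise. On each side, list the pieces outward from the midpoint. Put the tiny piece first, if present, and the others in order of increasing key.

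Consider the left side; the right is treated in the same way. Let the weights in order be $a_1,a_2,\dots$, and put $A_i=a_1+\dots+a_i$. Then
$$A_i=O(N^{13})\,a_i\quad\text{if piece }i\text{ is not tiny},\tag{9}$$
$$A_i\le t+O(a_i/N)+\sum_{k\le i,\ k\text{ special}}a_k\quad\text{if piece }i\text{ is special}.\tag{10}$$

**Rounding.** Put $D_i=(x/x')A_i$. Let $\gamma_i$ be the least power of two with $\gamma_i\ge\max(1,4\zeta D_i)$. Round $D_i$ down to a multiple $d_i$ of $\gamma_i$. There are two exceptions: the last $d_i$ equals $x$, and a tiny piece has $d_1=\lceil a_1\rceil$ and $\gamma_1=1$. Put $d_0=0$.

Piece $i$ receives the interval $J_i$ between distances $d_{i-1}$ and $d_i$ from the midpoint. Its length is $\ell_i=d_i-d_{i-1}$. An intermediate string $g1^{j-1}$ receives the union of the intervals of levels at least $j$, which is a union of cells.

**Lemma 5.** The intervals $J_i$ are good, and the loss of an ordinary phase is at most
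$$\frac{\sigma(J)}{2K}\Big(\mathbf 1[G\text{ lopsided}]+\tilde O(1/t)\Big).$$

*Proof.* In all cases $|d_i-D_i|\le2+8\zeta D_i$. For a piece that is not tiny, (9) gives
$$|\ell_i-a_i|\le4+\tilde O(\zeta)a_i+a_i|x-x'|/x'=o(a_i).$$
Summing over these pieces on the left side,
$$\sum_i\frac{(\ell_i-a_i)^2}{\ell_i}=O(N^6/t)+\tilde O(\zeta^2K)+O\Big(\frac{(x-x')^2}{x'}\Big)=\tilde O(1/t).$$
Here we used $t^7\le2K$ and $x'\ge t^3/2$. The right side is the same, and a tiny piece contributes at most $1$. The loss is at most $m^{-1}\sum(\ell_i-a_i)^2/\ell_i$, which proves the loss bound.

The envelope of $J_i$ has length at most $2d_i$. By (9), its spread is $O(N^{13})\le N^{14}$. A tiny piece has spread at most $2$. This gives condition 1.

For condition 2, suppose the midpoint of a dyadic interval $w$ is interior to $J_i$, at distance $v$ from the midpoint of $w(J)$. Then $|w|\le2v$, and $v$ is a multiple of $|w|/2$. An end of $J_i$ shared with $J$ is far enough away because $J$ is good. Consider any other end, at distance $d$ from the midpoint of $w(J)$.

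- If $d\le v/2$, then $|d-v|\ge|w|/4$.
- Otherwise $d$ is a multiple of a power of two $\gamma\ge4\zeta d\ge\zeta|w|$. Since $d\ne v$, we get $|d-v|\ge\min(\gamma,|w|/2)\ge\zeta|w|$. ∎

### 5.3 Counting phases

Fix a position and condition on all earlier symbols. The groups that can start a phase at this position then form a fixed family. The phase of a group $G$ in this family occurs with probability $P(G)$. Any two of the groups are disjoint or nested, and
$$G'\subsetneq G\ \Longrightarrow\ P(G')\le\tfrac23P(G).\tag{11}$$

**Lemma 6.** At each position, the expected loss of diffuse phases is $O(K^{-2})$, and the expected number of ordinary phases is $O(N)$.

*Proof.* By (11), the values $\eta_G$ of the diffuse groups with a given leader sum to at most $3K^{-4}$. Hence
$$\sum_{G\text{ diffuse}}P(G)(2K\eta_G)^2=4K^2\sum_{G\text{ diffuse}}p_g\eta_G\le12K^{-2}.$$

For the second claim, consider the non-diffuse groups with $2^{-k-1}<P(G)\le2^{-k}$. By (11), each symbol lies in at most two of them. Their leaders have probability above $\theta_k=K^{-4}2^{-k-1}$.

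Those whose symbols all have probability above $\theta_k$ have total probability at most $2P(\{b:\theta_k<p_b\le2^{-k}\})$. Summing over $k$ gives $O(N)$.

Each remaining group is a range, so it contains the last symbol of $\Sigma$ with probability above $\theta_k$. There are at most two such groups for each $k$. They contribute at most $\sum_k2\cdot2^{-k}=4$. ∎

Let $W$ be the upper limit, per source symbol, of the expected sum of $\sigma(J)$ over phases with lopsided groups. Lemmas 5 and 6 and inequality (2) give
$$R_N(p)\ln2\le\frac W{2K}+\tilde O\Big(\frac1{tK}\Big).\tag{12}$$
Proposition 4 now follows from the next lemma.

### 5.4 Lopsided groups

**Lemma 7.** $W\le4/3+o(1)$.

*Proof.* **Step 1: only special pieces matter.** The initial group $\Sigma$ is not lopsided, so every lopsided group arises as a piece of an ordinary phase. All spreads are $\tilde O(1)$.

A lopsided piece with leader $1$ contains the leader of the last level. Its weight is therefore at most $2t/\varepsilon$, and its conditional probability is $\tilde O(t/K)$. By Lemma 6, these pieces contribute $o(1)$ to $W$.

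Given the earlier symbols, (11) allows at most one lopsided group with a given leader $b$ at a position. Its probability is $(1+o(1))p_b$. The probabilities of the gaps after $b_*$ sum to $O(K^{-1/2})$, so these gaps also contribute $o(1)$. If there is no gap, the proof is complete.

**Step 2: a direct bound.** Each level has at most one special piece. Let the *rank* of a special piece be the number of special pieces of its phase at its own level or earlier ones.

We have $\pi_i=a_i/m$ and $\sigma(J_i)\le(2+o(1))A_i/a_i$. Sum (10) over the special pieces. Each pair on the same side contributes the smaller of its two weights, which is at most the weight of the piece at the later level. Hence
$$\sum_{i\text{ special}}\pi_i\sigma(J_i)\le(2+o(1))\sum_{i\text{ special}}\pi_i\operatorname{rank}(i)+\tilde O(t/K).\tag{13}$$

Suppose a phase ends in a special piece at some position. Let $Z$ be the length of the run of $1$'s just before that position. Let $E$ be the event that this run is preceded by a symbol in $\{2,\dots,b_*-1\}$. We claim that the rank is at most $1+Z+\mathbf 1_E$.

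A piece at level $j$ has rank at most $j+1$. This proves the claim if $j=0$ or $g=1$, since then $Z\ge j$. Otherwise $Z=j-1$, and level $0$ can have a special piece only if $g<b_*$, in which case $E$ holds. This proves the claim.

This bound on the rank depends only on earlier symbols. With $u=p_2+\dots+p_{b_*-1}$, its expectation is at most $(1+u)/\varepsilon$. Given the earlier symbols, a special piece occurs at the position with probability at most $(1+o(1))p_{b_*}$. So (13) and Lemma 6 give
$$W\le\frac{2p_{b_*}(1+u)}\varepsilon+o(1).\tag{14}$$

If $b_*\ge3$, then $u\ge p_{b_*}$ and $\varepsilon\ge u+p_{b_*}$. The main term is at most
$$\frac{2p_{b_*}(1+u)}{u+p_{b_*}}\le1+p_{b_*}\le\frac43,$$
because the first fraction decreases in $u$. If $b_*=2$ and $p_2\le2\varepsilon/3$, then $u=0$, and (14) again gives $4/3+o(1)$.

**Step 3: the case $b_*=2$ and $p_2>2\varepsilon/3$.** Now $T=\{3,\dots,M\}$ is a single atom of $\Sigma$. A phase with group $\{2,\dots,M\}$ has $L\ge2$, so its level-$0$ pieces lie in $T$. Consequently the only groups not contained in $T$ that can occur are
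$$\Sigma,\qquad\{1,2\},\qquad\{2,\dots,M\}.$$
Call their phases *main*. They are ordinary, and at most two start at any position. Only $\{2,\dots,M\}$ can be special, so we may assume that it is lopsided. Then $P(T)\le K^{-1/2}$. We show that the spreads of all main phases sum to at most $1+o(1)$ per symbol.

Use actual lengths in $[0,1)$. Let $n_k(J)$ count the dyadic intervals of length $2^{-k}$ whose midpoints are interior to $J$. Define
$$F(J)=\sum_{k\ge0}\big(2^{-k}n_k(J)-|J|\big).$$
The $k$-th term has absolute value at most $2^{-k}$. If $2^{-k}>2|J|$, then $n_k(J)=1$ when $2^{-k}=|w(J)|$, and $n_k(J)=0$ otherwise. Therefore
$$F(J)/|J|=\sigma(J)+\log|J|+U(J),\qquad U(J)=O(1).$$

The intervals $J_i$ of a phase partition $J$, and the midpoint of $w(J)$ is interior to none of them. So $F(J)\ge|w(J)|+\sum_iF(J_i)$. Dividing by $|J|$ gives
$$\sum_iq_i\sigma(J_i)\le\sum_iq_i\log\frac1{q_i}+U(J)-\sum_iq_iU(J_i).$$

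The loss is $\tilde O(1/K)$ by Lemma 5. Pinsker's inequality gives $\|\pi-q\|_1=\tilde O(K^{-1/2})$. Also $\sigma(J_i)\le N^{14}$ and $\log(1/q_i)\le N$. Hence
$$\sum_i\pi_i\sigma(J_i)\le H(\pi)+U(J)-\sum_i\pi_iU(J_i)+o(1).\tag{15}$$

Sum (15) over the main phases and take expectations. The $U$-terms telescope along each run of consecutive main phases. A run can end only at a symbol in $T$, so there are at most $K^{-1/2}$ runs per symbol. The boundary terms, and the spread of the first phase of each run, therefore contribute $\tilde O(K^{-1/2})=o(1)$.

It remains to bound the terms $H(\pi)$. Their expected sum equals the expected sum of $\log(1/\pi_i)$ over the actual outcomes of main phases. The construction narrows each source symbol through a decreasing sequence of subsets of $\Sigma$. Each $\pi_i$ is the product of the conditional probabilities of the narrowing steps made in its phase.

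Main phases make no step that starts from a subset of $T$. Their steps at one position therefore contribute at most $\log(1/P(G^*))$, where $G^*$ is the first set in the sequence that is $\{1\}$, $\{2\}$ or a subset of $T$. Given the earlier symbols, the possible sets $G^*$ partition $\Sigma$ into $\{1\}$, $\{2\}$ and at most five subsets of $T$. Since $P(T)=o(1)$, this partition has entropy at most $1+o(1)$. Thus $W\le1+o(1)$ in this case. ∎

## 6. Proof of (b) and (c)

If $\varepsilon\le2^{-N}$, then (3) gives $R_N(p)\le2^{1-N}$. For all other sources, Propositions 1 and 4 give, uniformly in $p$,
$$R_N(p)\le\Big(\frac2{3\ln2}+o(1)\Big)2^{1-N}.$$
Since $2/(3\ln2)<0.962$, this is at most $0.97\cdot2^{1-N}$ once $N$ exceeds an absolute constant. Together with (a), this proves (b).

For a fixed source and large $N$, we have $\varepsilon>N^{-5}$ and $p_M>K^{-1/2}$. No group is lopsided, so $W=0$ in (12). Since $tK=\Theta(2^{8N/7})$, this proves (c). ∎
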